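\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\GG{\mathcal G}
\def\FF{\mathcal F}
\def\VV{\mathcal V}
\def\ve{\varepsilon}
\def\tr{\,{}^t\!}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\diag{\operatorname{diag}}
\def\jap#1{\langle #1\rangle}

\begin{document}

\title[The optimal uniqueness condition for Schr\"odinger equations]
{The optimal uniqueness condition for Schr\"odinger equations on 2-step nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $\partial_tw=iL_Aw$ on a 2-step nilpotent Lie group, where $L_A=\sum a_{jk}V_jV_k$ and $A$ is real and symmetric. Ludwig and M\"uller showed that $w=0$ if $w(0)$ and $w(T)$ decay like $e^{-|x|^2/4a}$ and $e^{-|x|^2/4b}$ in the first layer and exponentially in the second, and $ab<\|A\|^2T^2$. We weaken exponential to quasi-analytic decay and give a necessary and sufficient condition for uniqueness, for every group and all $A,a,b,T$, including the critical case. The optimal constant is $\Lambda=\sup_\mu\|\int_0^1e^{sAJ_\mu}A\,ds\|$, where the $J_\mu$ are the structure matrices. It can exceed $\|A\|$ and is often infinite. For exponential decay $\Lambda$ remains optimal when $A$ is semidefinite or the group is a Heisenberg group, but an example shows that this fails in general. The proofs rest on Hardy's theorem and on holomorphic families of Gaussians.
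\end{abstract}
\maketitle

\section{Introduction}

In \cite{LM}, Ludwig and M\"uller proved a uniqueness theorem of Hardy type for the Schr\"odinger equations of a large class of second order operators on step two nilpotent Lie groups (Theorem \ref{LM} below). For sub-Laplacians on H-type groups the result is due to Ben Sa\"id, Thangavelu and Dogga \cite{BTD}. In that setting Fern\'andez-Bertolin, Jaming and P\'erez-Esteva \cite{FJP} later allowed potentials, and used heat kernels at complex times to show that the constant cannot be increased. Jaming and Ghosh \cite{JG} observed that polynomial decay in the centre of the Heisenberg group is not enough. Decay of Ingham type appears in a related uniqueness theorem of Bhowmik, Ray and Sen \cite{BRS}.

The argument of \cite{LM} uses only small central frequencies. By using all of them we obtain a constant which is in general larger, and we prove that it is optimal. We also settle the critical case and determine how much decay in the centre is needed.

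\subsection{The Uncertainty Principle}
We write $\hat\varphi(\xi)=\int\varphi(s)e^{-i\xi\cdot s}ds$, and use Hardy's theorem \cite{Hardy} in the following form.

\begin{theorem}\label{Hardy}
Suppose that $|\varphi(s)|\le C(1+|s|)^Ne^{-s^2/4a}$ and $|\hat\varphi(\xi)|\le C(1+|\xi|)^Ne^{-c\xi^2}$ on $\R$. If $c>a$, then $\varphi=0$. If $c=a$, then $\varphi$ is a polynomial times $e^{-s^2/4a}$.
\end{theorem}

A \emph{weight} is a non-decreasing function $\theta:[0,\infty)\to[0,\infty)$. We call it \emph{quasi-analytic} if
$$
M_k:=\sup_{r\ge0}r^ke^{-\theta(r)}<\infty\ \text{ for all }k,\qquad \sum_{k\ge1}M_k^{-1/k}=\infty .
$$
Examples are $\delta r$ with $\delta>0$, and $r/\log(e+r)$. The sequence $(M_k)$ is logarithmically convex. So by the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{Ho}, a smooth function $F$ on $\R$ with $|F^{(k)}|\le CM_{k+j}$ for a fixed $j$ and all $k$ is zero as soon as it vanishes to infinite order at one point. When $\theta(e^s)$ is convex in $s$, quasi-analyticity is classically equivalent to $\int_1^\infty\theta(r)r^{-2}dr=\infty$.

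\subsection{Step two nilpotent Lie groups}
Let $\g=\g_1\oplus\g_2$, where $\g_2=[\g_1,\g_1]\ne\{0\}$ is central. We identify $\g_1$ with Euclidean $\R^m$ through a basis $V_1,\dots,V_m$, and $\g_2$ and $\g_2^*$ with $\R^l$. The group $G$ is $\R^m\times\R^l$ with the product $(x,u)(x',u')=(x+x',u+u'+\frac12[x,x'])$, and the $V_j$ act as left-invariant vector fields. For a real symmetric matrix $A=(a_{jk})$ put
$$
L_A=\sum_{j,k=1}^ma_{jk}V_jV_k .
$$
By a \emph{solution} we mean a function $w(t)=e^{itL_A}f$ with $f\in L^2(G)$. The solutions that we construct belong to $C^1(\R,L^2(G))$. Given $a,b>0$, $T\ne0$ and a weight $\theta$, we consider the estimates
\begin{equation}\label{est}
|w(0,x,u)|\le Ce^{-\frac{|x|^2}{4a}}e^{-\theta(|u|)},\qquad
|w(T,x,u)|\le Ce^{-\frac{|x|^2}{4b}}e^{-\theta(|u|)} .
\end{equation}
All matrix norms are Euclidean operator norms.

\begin{theorem}[Ludwig--M\"uller]\label{LM}
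If a solution $w$ satisfies \eqref{est} with $\theta(r)=\delta r$ for some $\delta>0$, and $ab<\|A\|^2T^2$, then $w=0$.
\end{theorem}

For $\mu\in\g_2^*$ let $(J_\mu)_{jk}=\mu([V_j,V_k])$, and define
$$
S_\mu=-2AJ_\mu,\qquad B_\mu(t)=\int_0^te^{sS_\mu}A\,ds,\qquad
\Lambda=\sup_{\mu\in\g_2^*}\|B_\mu(1)\| .
$$
Since $B_0(1)=A$, we have $\|A\|\le\Lambda\le\infty$.

\begin{example}\label{ex}
(i) If $A\ge0$, then $e^{S_\mu}A=A^{1/2}\exp(-2A^{1/2}J_\mu A^{1/2})A^{1/2}$ has norm at most $\|A\|$. The case $A\le0$ is the same. Thus $\Lambda=\|A\|$ for semidefinite $A$.

(ii) If some $S_\mu$ has an eigenvalue off the imaginary axis, then $\Lambda=\infty$. This happens for $V_1^2-V_2^2$ on the Heisenberg group $\mathbb H_1$, and for every indefinite $A$ on a free step two group.

(iii) On $\mathbb H_1\times\R$, with $V_3$ central, let $L_A=V_1^2+\cos\phi\,(V_2^2-V_3^2)+2\sin\phi\,V_2V_3$, where $0<\phi<\pi/2$. Then $\|A\|=1$. For $\mu\ne0$ the eigenvalues of $S_\mu$ are simple and imaginary, and $B_\mu(1)V_3\to-V_3/\cos\phi$ as $\mu\to\infty$. Hence $1/\cos\phi\le\Lambda<\infty$.
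\end{example}

Let $E\subset\g_1$ be the span of those eigenvectors of $A$ which have eigenvalue $\pm\sqrt{ab}/T$ and are central in $\g$. It is a Euclidean factor of $G$, usually trivial, on which Hardy's extremal Gaussians exist. Our main result is the following.

\begin{theorem}\label{main}
A non-zero solution satisfying \eqref{est} for some quasi-analytic weight $\theta$ exists if and only if
\begin{equation}\label{cond}
\|B_\mu(T)|_{E^\perp}\|<\sqrt{ab}\qquad\text{for every }\mu\in\g_2^* .
\end{equation}
In particular, \eqref{est} with a quasi-analytic weight implies $w=0$ whenever
$$
ab<\Lambda^2T^2,
$$
and also when $ab=\|A\|^2T^2$ and $A$ has a non-central eigenvector with eigenvalue $\pm\|A\|$.
\end{theorem}

So in Example \ref{ex}(ii) uniqueness holds for all $a$, $b$ and $T$. The next theorem concerns prescribed weights. Its hypothesis
\begin{equation}\label{unif}
\sup_\mu\|B_\mu(T)|_{E^\perp}\|<\sqrt{ab}
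\end{equation}
holds whenever $ab>\Lambda^2T^2$.

\begin{theorem}\label{weights}
{\rm(a)} If \eqref{unif} holds, some non-zero solution satisfies \eqref{est} with $\theta(r)=r/\log(e+r)$.

{\rm(b)} If \eqref{unif} holds, and either $\sup_\mu\|e^{S_\mu}A\|<\infty$ or $\dim\g_2=1$, some non-zero solution satisfies \eqref{est} with $\theta(r)=\delta r$ for some $\delta>0$.

{\rm(c)} There are $G$ and $A$ with $\Lambda<\infty$ for which \eqref{est} with $\theta(r)=\delta r$ implies $w=0$, for all $a,b,\delta>0$ and $T\neq0$.

{\rm(d)} If $\int_1^\infty\theta(r)r^{-2}dr<\infty$ and $\|B_\mu(T)\|<\sqrt{ab}$ for a single $\mu$, some non-zero solution satisfies \eqref{est}.
\end{theorem}

By (b), $\Lambda$ is the best constant in Theorem \ref{LM} itself for every $A$ on every Heisenberg group. By (c), the weight in (a) cannot in general be replaced by $\delta r$. For the sub-Laplacian on $\mathbb H_n$ we have $B_{\pi/T}(T)=0$, so (d) gives non-zero solutions for all $a$ and $b$. Hence quasi-analyticity cannot be dropped from Theorem \ref{main}. Applying Example \ref{ex}(i) to $A|_{E^\perp}$, we also obtain:

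\begin{corollary}
Let $A$ be semidefinite. A non-zero solution satisfying \eqref{est} with $\theta(r)=\delta r$ for some $\delta>0$ exists if and only if either $ab>\|A\|^2T^2$, or $ab=\|A\|^2T^2$ and all eigenvectors with eigenvalue $\pm\|A\|$ are central. For the sub-Laplacian $A=I$, uniqueness holds exactly when $ab\le T^2$.
\end{corollary}

For the weights $\delta r$ we do not decide which of the remaining cases of \eqref{cond} admit solutions, nor how large $\delta$ may be in (b).

The letters $C$ and $c$ stand for positive constants, not always the same.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
Replacing $(A,T)$ by $(-A,-T)$ changes neither $w(T)$ nor $B_\mu(T)$, so we assume $T>0$. We write $f=w(0)$, $g=w(T)$ and $B_\mu=B_\mu(T)$. The dot product is extended bilinearly to complex vectors, and $v^2=v\cdot v$. From the definitions, together with $A\tr S_\mu=-S_\mu A$ and $B_\mu(t)=tB_{t\mu}(1)$, we get
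\begin{equation}\label{B}
\tr B_\mu(t)=-B_\mu(-t),\qquad 2B_\mu(t)J_\mu=I-e^{tS_\mu},\qquad \sup_\mu\|B_\mu(t)\|=\Lambda|t|\quad(t\ne0).
\end{equation}

To a linear form $\ell(x,p)=\xi\cdot x+\eta\cdot p$ on $\R^{2m}$ we attach the operator $\hat\ell=\xi\cdot x-i\eta\cdot\nabla$. Then $[\hat\ell,\hat\ell']=i\{\ell,\ell'\}$, where $\{\ell,\ell'\}=\xi\cdot\eta'-\eta\cdot\xi'$.

As in \cite{BTD,LM} we take the partial Fourier transform $f^\mu(x)=\int f(x,u)e^{-i\mu\cdot u}du$. It turns $V_j$ into $\partial_j-\frac i2(J_\mu x)_j$, and $L_A$ into the direct integral of the self-adjoint operators
$$
L^\mu=-\hat P_\mu\cdot A\hat P_\mu,\qquad P_\mu=p-\tfrac12J_\mu x .
$$
Thus $g^\mu=U_\mu f^\mu$ with $U_\mu=e^{iTL^\mu}$. Hamilton's equations for $P_\mu\cdot AP_\mu$ are $\dot x=2AP_\mu$ and $\dot p=-J_\mu AP_\mu$. Their flow $\Phi_\mu(t):(x,p)\mapsto(x_t,p_t)$ therefore satisfies
\begin{equation}\label{flow}
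\begin{gathered}
P_\mu\circ\Phi_\mu(t)=e^{-t\tr S_\mu}P_\mu,\qquad AP_\mu\circ\Phi_\mu(t)=e^{tS_\mu}AP_\mu,\\
x_t=x+2B_\mu(t)P_\mu,\qquad p_t=p-J_\mu B_\mu(t)P_\mu .
\end{gathered}
\end{equation}
We put $\Phi_\mu=\Phi_\mu(T)$. This is a symplectic matrix, which is entire in $\mu\in\C^l$ and of exponential type.

The operator $U_\mu$ is metaplectic (see \cite[Chapter 4]{Fo}). It preserves $\mathcal S$ and $\mathcal S'$, depends smoothly on $\mu$ as an operator on $\mathcal S$, and satisfies
\begin{equation}\label{egorov}
U_\mu^{-1}\hat\ell\,U_\mu=\widehat{\ell\circ\Phi_\mu}.
\end{equation}
By Duhamel's formula and \eqref{egorov}, each $U_\mu^{-1}\partial_\mu^\gamma U_\mu$ is a differential operator with polynomial coefficients.

For a real form $\ell\neq0$, let $\GG(\ell,a)$ be the set of $F\in L^2(\R^m)$ whose spectral measure with respect to $\hat\ell$ is at most $Ce^{-s^2/2a}ds$ for some $C$. If $|F(x)|\le Ce^{-|x|^2/4a}$, then $F\in\GG(e\cdot x,a)$ for every unit vector $e$. By \eqref{egorov}, $U_\mu F\in\GG(\ell,a)$ if and only if $F\in\GG(\ell\circ\Phi_\mu,a)$. Part (i) of the next lemma is a version of Hardy's theorem for metaplectic operators; compare \cite{CGM,Kn}.

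\begin{lemma}\label{forms}
Let $\ell,\ell'$ be non-zero real linear forms.

{\rm(i)} If $\GG(\ell,a)\cap\GG(\ell',b)\ne\{0\}$, then $|\{\ell,\ell'\}|\le2\sqrt{ab}$.

{\rm(ii)} Let $\{\ell,\ell'\}=2\sqrt{ab}$ and $Z=\sqrt b\,\hat\ell+i\sqrt a\,\hat\ell'$. If $F_1\in\GG(\ell,a)$, $F_2\in\GG(\ell',b)$ and $Z^N(F_1-F_2)=0$ in $\mathcal S'$ for some $N$, then $ZF_1=ZF_2=0$. Moreover, every $F\in L^2$ with $ZF=0$ lies in $\GG(\ell,a)\cap\GG(\ell',b)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=\{\ell,\ell'\}\ne0$ and, after conjugating by a metaplectic operator, that $\ell=x_1$ and $\ell'=\sigma p_1$. Let $F_1\in\GG(\ell,a)$, $F_2\in\GG(\ell',b)$ and $\psi\in\mathcal S(\R^{m-1})$, and put $\varphi_j(s)=\int F_j(s,x')\psi(x')dx'$. The Cauchy--Schwarz inequality gives
$$
|\varphi_1(s)|\le Ce^{-s^2/4a},\qquad|\hat\varphi_2(\xi)|\le Ce^{-\sigma^2\xi^2/4b}.
$$
With $F_1=F_2$, Theorem \ref{Hardy} gives (i).

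In (ii) we have $\sigma^2/4b=a$ and $Z=\sqrt b\,(x_1+2a\partial_1)$. Hence $\varphi_1-\varphi_2$ is a polynomial times $e^{-s^2/4a}$. By Theorem \ref{Hardy} so is $\varphi_1$, and then so is $\varphi_2$. The two bounds above force both polynomials to be constant. As $\psi$ is arbitrary, $ZF_1=ZF_2=0$. Finally, an $L^2$ solution of $ZF=0$ has the form $e^{-x_1^2/4a}F_0(x')$ with $F_0\in L^2$, which gives the last assertion.
\end{proof}

In the next two subsections, $w\ne0$ satisfies \eqref{est} with a quasi-analytic weight. Then $f^\mu$ and $g^\mu$ are smooth $L^2$-valued functions of $\mu$, and
\begin{equation}\label{der}
|\partial_\mu^\gamma f^\mu(x)|\le C_\gamma e^{-|x|^2/4a},\qquad|\partial_\mu^\gamma g^\mu(x)|\le C_\gamma e^{-|x|^2/4b}.
\end{equation}
The following replaces the analytic continuation in $\mu$ used in \cite{BTD,LM}.

\medskip
\noindent{\bf Observation.} {\it Let $Z$ be a differential operator on $\R^m$ with polynomial coefficients. If $Z\partial^\gamma_\mu f^\mu=0$ at $\mu=\mu_0$ for all $\gamma$, then $Zf^\mu=0$ for all $\mu$. The same holds for $g$. In particular, $\{\mu:f^\mu\ne0\}$ is dense.}

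\smallskip
Indeed, for $\psi\in\mathcal S$, the $k$-th derivative of $\langle Zf^\mu,\psi\rangle$ along any line through $\mu_0$ is at most $C\int|u|^ke^{-\theta(|u|)}du\le CM_{k+l+1}$. So the Denjoy--Carleman theorem applies.

\medskip
We have to prove \eqref{cond}. It is obvious if $ab>\Lambda^2T^2$.

\subsection{The case when $ab<\Lambda^2T^2$}
Let $e,e'$ be unit vectors. By \eqref{der}, $f^\mu$ lies in $\GG(e\cdot x,a)$ and in $\GG((e'\cdot x)\circ\Phi_\mu,b)$. By \eqref{flow},
\begin{equation}\label{bracket}
\{e\cdot x,(e'\cdot x)\circ\Phi_\mu\}=2\,e'\cdot B_\mu e .
\end{equation}
Lemma \ref{forms}(i) gives $\|B_\mu\|\le\sqrt{ab}$ whenever $f^\mu\ne0$, and so for all $\mu$ by density. Thus $\Lambda T\le\sqrt{ab}$, and this case cannot occur when $w\ne0$.

\subsection{The case when $ab=\Lambda^2T^2$}
Call $(\mu_0,e,e')$ \emph{extremal} if $e,e'$ are unit vectors and $B_{\mu_0}e=\sqrt{ab}\,e'$. Since $\|B_{\mu_0}\|\le\sqrt{ab}$, we then also have $\tr B_{\mu_0}e'=\sqrt{ab}\,e$. To prove \eqref{cond} it suffices to show that $e\in E$ for every extremal triple.

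\medskip
\noindent{\bf Step 1: a Gaussian factor at every frequency.}
Let $\ell=e\cdot x$ and $\ell'=(e'\cdot x)\circ\Phi_{\mu_0}$. By \eqref{bracket}, $\{\ell,\ell'\}=2\sqrt{ab}$. Let $Z$ be as in Lemma \ref{forms}(ii). We claim that
\begin{equation}\label{kill}
Zf^\mu=0\quad\text{and}\quad ZU_{\mu_0}^{-1}g^\mu=0\qquad\text{for all }\mu .
\end{equation}
Let $f_\gamma$ and $g_\gamma$ be the derivatives $\partial_\mu^\gamma f^\mu$ and $\partial^\gamma_\mu g^\mu$ at $\mu_0$. By \eqref{der}, $f_\gamma\in\GG(\ell,a)$ and $U_{\mu_0}^{-1}g_\gamma\in\GG(\ell',b)$. Suppose inductively that $Zf_{\gamma'}=0$ for $|\gamma'|<|\gamma|$.

By Leibniz' rule, $U_{\mu_0}^{-1}g_\gamma-f_\gamma$ is a finite sum of terms $Df_{\gamma'}$, where $|\gamma'|<|\gamma|$ and $D$ is a differential operator with polynomial coefficients. The sum is empty if $\gamma=0$. The commutators of $Z$ with $x_j$ and $\partial_j$ are scalars, so some power of $Z$ annihilates this sum. Lemma \ref{forms}(ii) now gives $Zf_\gamma=ZU_{\mu_0}^{-1}g_\gamma=0$. This holds for all $\gamma$, and the Observation yields \eqref{kill}.

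\medskip
\noindent{\bf Step 2: large frequencies.} We show that
\begin{equation}\label{vanish}
e'\cdot J_\mu S_\mu^k\,e=0\qquad\text{for all }\mu\text{ and all }k\ge1 .
\end{equation}
Put $\ell''=\ell\circ\Phi_{\mu_0}^{-1}$. By \eqref{kill} and Lemma \ref{forms}(ii), $f^\mu\in\GG(\ell',b)$ and $g^\mu\in\GG(\ell'',a)$ for all $\mu$. Also $f^\mu\in\GG(x_j,a)$ and $g^\mu\in\GG(x_j,b)$. Lemma \ref{forms}(i) and density show that $\{\ell_1,\ell_2\circ\Phi_\mu\}$ is bounded in $\mu$ whenever $\ell_1$ is one of $x_1,\dots,x_m,\ell'$ and $\ell_2$ is one of $x_1,\dots,x_m,\ell''$.

By \eqref{B} and \eqref{flow}, modulo forms in $x$ alone we have $\ell'=2\sqrt{ab}\,e\cdot p$ and $\ell''=-2\sqrt{ab}\,e'\cdot p$. By bilinearity,
$$
\{e\cdot p,(e'\cdot p)\circ\Phi_\mu\}=-\tfrac12\,e'\cdot J_\mu B_\mu J_\mu e=-\tfrac14\,e'\cdot J_\mu(I-e^{TS_\mu})e
$$
is bounded as well. Replacing $\mu$ by $r\mu$, we see that the exponential polynomial $r\mapsto e'\cdot J_\mu(I-e^{rTS_\mu})e$ tends to $0$ as $r\to\pm\infty$. It therefore vanishes identically, which is \eqref{vanish}.

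\medskip
\noindent{\bf Step 3: reduction to $\mu_0=0$.}
Write $J,S,B$ for the matrices at $\mu_0$, and let $K=\int_0^Te^{sS}ds$, so that $B=KA$. Insert $\sqrt{ab}\,e'=Be$ and $\sqrt{ab}\,e=\tr Be'$ in \eqref{vanish} and transpose. This gives
$$
0=e'\cdot B(\tr S)^k\tr JBe=\tfrac12(-1)^k\,e'\cdot S^{k+1}K^2Ae,\qquad k\ge1 .
$$
Let $Y(t)=e'\cdot B_{\mu_0}(t)e$. It follows that
$$
Y(t+2T)-2Y(t+T)+Y(t)=e'\cdot e^{tS}SK^2Ae
$$
is constant in $t$. The constant is $0$, because $|Y(t)|\le\Lambda|t|$. Hence $Y(nT)$ and $Y'(nT)$ are affine functions of the integer $n$.

Since $Y(0)=0$ and $Y(T)=\Lambda T$, we get $Y(nT)=\Lambda nT$. The function $\Lambda t-Y(t)$ is non-negative for $t>0$, so $Y'(nT)=\Lambda$ for all $n\ge1$. Therefore $e'\cdot Ae=Y'(0)=\Lambda$. As $\|A\|\le\Lambda$, this forces $Ae=\Lambda e'$ and $Ae'=\Lambda e$. Thus $e=e_++e_-$, where $e_\pm=\frac12(e\pm e')$ satisfy $Ae_\pm=\pm\Lambda e_\pm$.

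\medskip
\noindent{\bf Step 4: the eigenvectors are central.}
Since $\Lambda=\sqrt{ab}/T$, it remains to show that every unit vector $e$ with $Ae=\lambda e$, $\lambda=\pm\Lambda$, is central. The triple $(0,e,\pm e)$ is extremal, so Steps 1 and 2 apply to it.

Fix $\mu$ and put $y=J_\mu e$. Then $e\cdot y=0$, and \eqref{vanish} with $k=1$ gives $y\cdot Ay=0$. Hence $S_\mu e=-2Ay$ and $S_\mu^2e$ are both orthogonal to $e$, and
$$
|B_\mu(t)e|^2=\lambda^2\big|te+\tfrac{t^2}2S_\mu e+\tfrac{t^3}6S_\mu^2e+O(t^4)\big|^2=\Lambda^2\big(t^2+t^4|Ay|^2+O(t^5)\big).
$$
By \eqref{B}, $Ay=0$. Consequently $\tr B_\mu e=T\lambda e$ and $\tr B_\mu y=0$, and \eqref{flow} gives
$$
(e\cdot x)\circ\Phi_\mu=(e\cdot x)\circ\Phi_0+T\lambda\,y\cdot x,\qquad(e\cdot p)\circ\Phi_\mu=e\cdot p .
$$
The operator $U_0ZU_0^{-1}$ corresponds to the form $z=(\sqrt b\pm i\sqrt a)\,e\cdot x-2\sqrt b\,T\lambda\,e\cdot p$. By \eqref{kill} and \eqref{egorov}, both $\widehat{z\circ\Phi_0}$ and $\widehat{z\circ\Phi_\mu}$ annihilate $f^\mu$. Subtracting, we find $(y\cdot x)f^\mu=0$. So $J_\mu e=0$ whenever $f^\mu\ne0$, and by density for all $\mu$. Thus $e$ is central, and \eqref{cond} is necessary.

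\subsection{The case when \eqref{cond} holds}\label{construction}
We now construct solutions. The space $E$ is central and invariant under $A$. So $G=E\times G'$ with $G'=E^\perp\oplus\g_2$, and $L_A$ and $B_\mu$ split accordingly. In an orthonormal eigenbasis of $E$, each coordinate $s$ carries an equation $\partial_tw=i\lambda\partial_s^2w$ with $\lambda^2T^2=ab$. In time $T$ it takes $\exp(-(\frac1a+\frac i{\lambda T})\frac{s^2}4)$ to a multiple of $\exp(-(\frac1b-\frac i{\lambda T})\frac{s^2}4)$. By taking tensor products we may replace $G$ by $G'$, and assume that
$$
\|B_\mu\|<\sqrt{ab}\qquad\text{for all }\mu\in\R^l .
$$

We shall take $f^\mu$ to be a Gaussian which depends holomorphically on $\mu$. For a complex quadratic form $H$ in $X=(x,p)\in\C^{2m}$, let $\Sigma(H)$ be the sum of those generalized eigenspaces of the linear map $F_H=(\partial_pH,-\partial_xH)$ whose eigenvalues have positive imaginary part. Then $\Sigma(H\circ\Psi)=\Psi^{-1}\Sigma(H)$ for every complex symplectic matrix $\Psi$. The next fact goes back to Sj\"ostrand \cite{Sj}.

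\begin{lemma}\label{lagr}
If $\Re H$ is positive definite on $\R^{2m}$, then $F_H$ has no real eigenvalue, and $\Sigma(H)=\{(x,iQx):x\in\C^m\}$ with $Q$ symmetric and $\Re Q>0$. The matrix $Q$ depends holomorphically on $H$.
\end{lemma}

\begin{proof}
Along a non-zero orbit of $e^{itF_H}$ we have
$$
\tfrac d{dt}\Im(\bar x\cdot p)=-2\Re H(\Re X)-2\Re H(\Im X)<0 .
$$
This excludes real eigenvalues. Orbits in $\Sigma(H)$ tend to $0$ as $t\to\infty$. So $\Im(\bar x\cdot p)>0$ on $\Sigma(H)\setminus\{0\}$, and the symplectic form, being invariant, vanishes on $\Sigma(H)$. Letting $t\to-\infty$ shows that the complementary spectral subspace is isotropic too. Hence both have dimension $m$, and $\Sigma(H)$ is a graph of the stated form. The spectral projection is holomorphic in $H$, and so is $Q$.
\end{proof}

The second lemma converts analyticity in $\mu$ into decay in $u$. We write $\jap\mu=(1+\mu^2)^{1/2}$, which is holomorphic for $|\Im\mu|<1$.

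\begin{lemma}\label{mult}
Let $d_0:(0,\infty)\to(0,\frac12]$ be continuous and non-increasing. Let $\FF$ be a family of functions on $\R^l$. Suppose that for every real $\mu$, each $F\in\FF$ extends holomorphically to the complex ball $|\mu'-\mu|<d_0(\jap\mu)$ and is bounded there by $C_0e^{C_0\jap\mu}$, with $C_0$ fixed. Then there are a positive, rapidly decreasing function $\chi$ and a quasi-analytic weight $\theta$ such that
$$
|\widehat{\chi F}(u)|\le Ce^{-\theta(|u|)},\qquad F\in\FF .
$$
If $d_0$ is constant, one can take $\theta(r)=\delta r$ for some $\delta>0$. If $d_0(\rho)=c\rho^{-N}$ for $\rho\ge1$, one can take $\theta(r)=r/\log(e+r)$.
\end{lemma}

\begin{proof}
Let $h$ map $D=\{z:\Re z>0,\ |\Im z|<d_0(\Re z)\}$ conformally onto the right half-plane, with $h(1)=1$ and $h'(1)>0$. By symmetry $h$ is real and increasing on $(0,\infty)$. For $\rho\ge1$, the function $d(\rho)=\operatorname{dist}(\rho,\partial D)\le d_0(\rho)$ is non-increasing and $1$-Lipschitz. Koebe's one-quarter theorem, applied to $h^{-1}$, gives
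\begin{equation}\label{koebe}
(\log h)'(\rho)\ge\frac1{4d(\rho)} .
\end{equation}
Since $d\le\frac12$ and $|d'|\le1$, it follows that $h(\rho)\ge e^{(\rho-1)/2}$ and $1/d\le Ch^4$.

Put $\chi(\mu)=e^{-h(\jap\mu)}$. Let $\mu$ be real, $\rho=\jap\mu$ and $|\mu'-\mu|\le d(\rho)/6$. Then $|\jap{\mu'}-\rho|\le3|\mu'-\mu|\le d(\rho)/2$, so Harnack's inequality gives $|\chi(\mu')|\le e^{-h(\rho)/3}$. We integrate by parts $k$ times in the direction of $u$ and use Cauchy's inequality:
$$
|u|^k|\widehat{\chi F}(u)|\le C\,6^kk!\,\sup_{\rho\ge1}d(\rho)^{-k}e^{-h(\rho)/4}.
$$
For $k\ge1$ define $\rho_k$ by $h(\rho_k)=k^2$. For $\rho\le\rho_k$ we have $d(\rho)\ge d(\rho_k)$. For $\rho\ge\rho_k$ we have $d^{-k}\le C^kh^{4\sqrt h}\le C^{k+1}e^{h/4}$. Hence
$$
|u|^k|\widehat{\chi F}(u)|\le K_k:=\big(Ck/d(\rho_k)\big)^k .
$$
Let $K_0=1$ and $\theta(r)=\sup_{k\ge0}\log(r^k/K_k)$. Then the asserted estimate holds, and $M_k\le K_k$. By \eqref{koebe}, $\rho_{k+1}-\rho_k\le8d(\rho_k)/k$. Since $\rho_k\to\infty$, the series $\sum K_k^{-1/k}$ diverges, and $\theta$ is quasi-analytic.

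If $d_0$ is constant, then $K_k=(Ck)^k$, so $\theta(r)\ge\delta r-C$. If $d_0(\rho)=c\rho^{-N}$, then $d$ is comparable to $d_0$, and \eqref{koebe} gives $\rho_k^{N+1}\le C\log(ek)$. So $K_k^{1/k}\le Ck(\log(ek))^{N/(N+1)}$. For large $r$ and $k=\lceil r/\log(e+r)\rceil$ this is at most $r/e$, and then $\theta(r)\ge k$.
\end{proof}

Put $\alpha=1/(2a)$ and $\beta=1/(2b)$. Let $R_\mu$ be an injective linear map from $\R^{2m}$ to some Euclidean space, and let $\ve(\mu)>0$. We require that both extend holomorphically to a neighbourhood of $\R^l$, and that
\begin{equation}\label{eps}
\ve(\mu)\max\big\{\alpha|R_\mu(0,v)|^2,\ \beta|R_\mu\Phi_\mu^{-1}(0,v)|^2\big\}\le\Big(1-\frac{\|B_\mu\|^2}{ab}\Big)|v|^2
\end{equation}
for real $\mu$ and $v$. For Theorem \ref{main} we take $R_\mu=I$ and $\ve(\mu)=1/\phi(\mu^2)$, where $\phi$ is an entire function with positive Taylor coefficients which is large enough on $[0,\infty)$. Other choices will be made in Section \ref{second}. With $x_T$ as in \eqref{flow}, define
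$$
H_\mu(X)=\alpha x^2+\beta x_T^2+\ve(\mu)(R_\mu X)^2 .
$$

The map $\tau_s(x,p)=(x,p+isx)$ is symplectic. For real $H$, $X$ and $s$ we have $\Re H(\tau_sX)=H(X)-s^2H(0,x)$. Moreover, for real $\mu$,
\begin{align*}
H_\mu(0,x)&=4\beta|B_\mu x|^2+\ve(\mu)|R_\mu(0,x)|^2,\\
H_\mu(\Phi_\mu^{-1}(0,x))&=4\alpha|\tr B_\mu x|^2+\ve(\mu)|R_\mu\Phi_\mu^{-1}(0,x)|^2 .
\end{align*}
Since $4\alpha\beta=1/(ab)$, condition \eqref{eps} gives, for real $\mu$ and $X$,
\begin{equation}\label{pos}
\Re H_\mu(\tau_\alpha X)\ge\ve(\mu)|R_\mu X|^2,\qquad
\Re H_\mu(\Phi_\mu^{-1}\tau_\beta X)\ge\ve(\mu)|R_\mu\Phi_\mu^{-1}X|^2 .
\end{equation}
Let $\Omega$ be the set of complex $\mu$ for which both left-hand sides are positive definite on $\R^{2m}$. It is an open neighbourhood of $\R^l$. We apply Lemma \ref{lagr} to $H_\mu\circ\tau_\alpha$ and to $H_\mu\circ\Phi_\mu^{-1}\circ\tau_\beta$. This yields symmetric matrices $Q_0(\mu)$ and $Q_T(\mu)$, holomorphic on $\Omega$, with
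$$
\Sigma(H_\mu)=\{(x,iQ_0x)\},\quad\Phi_\mu\Sigma(H_\mu)=\{(x,iQ_Tx)\},\quad\Re Q_0>\alpha I,\quad\Re Q_T>\beta I .
$$

Let $(\Psi_{11},\Psi_{12})$ be the first block row of $\Phi_\mu^{-1}$. For real $\mu$, the formula for the action of metaplectic operators on Gaussians \cite[Chapter 4]{Fo} reads
$$
U_\mu e^{-x\cdot Q_0x/2}=\kappa(\mu)\,e^{-x\cdot Q_Tx/2},\qquad\kappa^2=\det(\Psi_{11}+i\Psi_{12}Q_T).
$$
The determinant has no zeros on $\Omega$, because both subspaces are graphs over $x$. So the continuous function $\kappa$ extends holomorphically to every ball in $\Omega$ with real centre.

Put $q(\mu)=\det(I+Q_0)^{-2}\det(I+Q_T)^{-1}$. The matrices $(I+Q_0)^{-1}$ and $(I+Q_T)^{-1}$ are contractions. Therefore
$$
|q|\le\|I+Q_0\|^{-2}\le1,\qquad
|q\kappa|^2\le\big|\det\big((\Psi_{11}+i\Psi_{12}Q_T)(I+Q_T)^{-1}\big)\big|\le Ce^{C|\mu|}.
$$
Let $\FF$ consist of the functions
$$
\mu\mapsto q\,e^{-x\cdot Q_0x/2+|x|^2/4a}\quad\text{and}\quad\mu\mapsto q\kappa\,e^{-x\cdot Q_Tx/2+|x|^2/4b},\qquad x\in\R^m .
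$$
Choose $d_0$ so small that the balls in Lemma \ref{mult} lie in $\Omega$. Then that lemma applies to $\FF$. We define $f\ne0$ by
\begin{equation}\label{sol}
f^\mu(x)=\chi(\mu)q(\mu)e^{-x\cdot Q_0(\mu)x/2}.
\end{equation}
By Fourier inversion, $w(t)=e^{itL_A}f$ satisfies \eqref{est} with the quasi-analytic weight given by the lemma. Also $\|L^\mu f^\mu\|_2\le C\jap\mu^2|\chi(\mu)|$, so $w\in C^1(\R,L^2(G))$. Hence \eqref{cond} is sufficient.

Finally, suppose that $ab=\|A\|^2T^2$ and that $A$ has a non-central eigenvector with eigenvalue $\pm\|A\|$. Its projection to $E^\perp$ is a non-zero eigenvector with the same eigenvalue, so \eqref{cond} fails at $\mu=0$. Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{weights}}\label{second}

We keep the notation of Subsection \ref{construction}. In (a) and (b) we may again pass to $G'$, so that $\sup_\mu\|B_\mu\|<\sqrt{ab}$. By Lemma \ref{mult}, we only need to bound the width of $\Omega$ from below.

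\subsection{The case when $\theta(r)=r/\log(e+r)$}
The entire function $B_\mu$ is of exponential type and bounded on $\R^l$. By the Phragm\'en--Lindel\"of principle it is bounded for $|\Im\mu|\le\frac12$. Hence $\|\Phi_\mu^{\pm1}\|\le C(1+|\mu|)^2$ in this tube.

Take $R_\mu=I$ and $\ve(\mu)=\ve_0\jap\mu^{-4}$. Then \eqref{eps} holds if $\ve_0$ is small, and the right-hand sides in \eqref{pos} are at least $c\jap\mu^{-8}|X|^2$. The coefficients of $H_\mu$ and $H_\mu\circ\Phi_\mu^{-1}$ are $O((1+|\mu|)^4)$ in the tube. By Cauchy's inequality, $\Omega$ contains the ball of radius $c\jap\mu^{-12}$ about each real $\mu$. This proves (a).

\subsection{The case when $\theta(r)=\delta r$}
Let $\VV$ be the complexified range of $A$. It is invariant under all $S_\mu$, and here we regard them as operators on $\VV$. We claim that there are $d_1\in(0,\frac16)$ and linear maps $W_\mu$ defined on $\VV$, holomorphic for $|\Im\mu|<d_1$, real and uniformly bounded for real $\mu$, such that
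\begin{equation}\label{W}
|W_{\mu'}e^{tS_{\mu'}}v|+\Big|\int_0^te^{sS_{\mu'}}v\,ds\Big|\le C|W_\mu v|
\end{equation}
for $v\in\VV$, $|t|\le T$, real $\mu$ and complex $\mu'$ with $|\mu'-\mu|<d_1$.

\medskip
\noindent{\bf Case 1: $\sup_\mu\|e^{S_\mu}A\|<\infty$.}
Put $W_\mu=(I-S_\mu)^{-1}$. For real $\mu$ it equals $\int_0^\infty e^{-s}e^{sS_\mu}ds$ and is uniformly bounded. If $d_1$ is small, then $W_{\mu'}=(I-W_\mu S_{\mu'-\mu})^{-1}W_\mu$ satisfies $|W_{\mu'}v|\le2|W_\mu v|$. Gronwall's inequality gives $\|e^{tS_{\mu'}}\|\le C$. Now \eqref{W} follows, because $W_{\mu'}$ commutes with $S_{\mu'}$ and
$$
\int_0^te^{sS_{\mu'}}ds=\Big(\int_0^te^{sS_{\mu'}}ds-e^{tS_{\mu'}}+I\Big)W_{\mu'} .
$$

\noindent{\bf Case 2: $\dim\g_2=1$.}
Write $S_\mu=\mu(D+N)$, where $D$ is semisimple, $N$ is nilpotent and $DN=ND$. The integral $\int_0^Te^{s\mu(D+N)}ds$ is bounded for $\mu\in\R$. So the eigenvalues are imaginary, all Jordan blocks have size at most two, and those for the eigenvalue $0$ have size one. Thus $N^2=0$, and for each $v$ we can write $Nv=Dz$ with $|z|\le C|Nv|$.

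Put $W_\mu v=((I-\mu D)^{-1}v,\,Nv)$. We have $e^{sS_{\mu'}}v=e^{s\mu'D}(v+s\mu'Dz)$, and the estimates of Case 1 apply to $\mu D$. The additional terms in \eqref{W} are
$$
e^{t\mu'D}Nv,\qquad te^{t\mu'D}\big((I-\mu'D)^{-1}-I\big)z,\qquad te^{t\mu'D}z-\int_0^te^{s\mu'D}z\,ds .
$$
Each is $O(|Nv|)$, which proves the claim.

\medskip
In both cases we now put
$$
R_\mu X=\big(x,\ \jap\mu^{-1}p,\ W_\mu AP_\mu\big).
$$
Then $|R_\mu(0,v)|\le C|v|$ for real $\mu$, and hence $|R_\mu\tau_sX|\le C|R_\mu X|$ for $s=\alpha,\beta$.

Let $X\in\C^{2m}$, and let $\mu,\mu',t$ be as in \eqref{W}. The vector $v=AP_{\mu'}$ differs from $AP_\mu$ by $O(|x|)$, so $|W_\mu v|\le C|R_\mu X|$. By \eqref{flow}, along the flow $\Phi_{\mu'}(t)$ the vector $v$ becomes $e^{tS_{\mu'}}v$, while
$$
x_t-x=2\int_0^te^{sS_{\mu'}}v\,ds,\qquad p_t-p=-\tfrac12J_{\mu'}(x_t-x).
$$
So \eqref{W} gives
\begin{equation}\label{R}
|R_{\mu'}\Phi_{\mu'}(t)X|\le C|R_\mu X| .
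\end{equation}

With $\mu'=\mu$, this shows that \eqref{eps} holds for a small constant $\ve$, and that both right-hand sides in \eqref{pos} are at least $c|R_\mu X|^2$. For general $\mu'$, \eqref{R} shows that $H_{\mu'}(\tau_\alpha X)$ and $H_{\mu'}(\Phi_{\mu'}^{-1}\tau_\beta X)$ are $O(|R_\mu X|^2)$. By Schwarz' lemma they differ from their values at $\mu$ by at most $C|\mu'-\mu|\,|R_\mu X|^2$. So $\Omega$ contains a tube of constant width, and (b) follows.

\subsection{The case when exponential decay is impossible}
Part (c) rests on an obstruction at complex frequencies.

\begin{lemma}\label{obst}
Let $w\ne0$ satisfy \eqref{est} with $\theta(r)=\delta r$. Then on some tube $|\Im\mu|<\delta'$ there is a holomorphic function $k\not\equiv0$ which vanishes wherever the real matrix $\Re e^{-TS_\mu}$ is singular.
\end{lemma}

\begin{proof}
For real $\mu$, the operators attached to the components of $P_{-\mu}$ commute with those of $P_\mu$, and so with $U_\mu$. Put $\Pi_\mu=\int_{\R^m}e^{-z^2}e^{iz\cdot\hat P_{-\mu}}dz$ and
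$$
k_f(\mu,y)=\big\langle\Pi_\mu e^{iy\cdot\hat P_\mu}f^\mu,f^\mu\big\rangle,
$$
and define $k_g$ in the same way. By \eqref{flow} and \eqref{egorov},
\begin{equation}\label{cov}
k_g(\mu,y)=k_f(\mu,e^{-TS_\mu}y).
\end{equation}
Since $e^{iy\cdot\hat P_\mu}F(x)=e^{-\frac i2y\cdot J_\mu x}F(x+y)$, we have
$$
k_f(\mu,y)=\iint e^{-(x'-x-y)^2+i\mu\cdot\omega(x,x',y)}f^\mu(x')\,\overline{f^{\bar\mu}(x)}\,dx\,dx',
$$
where $\omega$ is a real $\g_2$-valued quadratic form. The bounds \eqref{der} with $\gamma=0$ persist for $|\Im\mu|\le\delta/2$. So for small $\delta'$, the functions $k_f$ and $k_g$ are holomorphic for $|\Im\mu|<\delta'$ and $y\in\C^m$. There they satisfy \eqref{cov}, and
$$
|k_f(\mu,y)|+|k_g(\mu,y)|\le C_\mu e^{-c|\Re y|^2+C_\mu|\Im y|^2}.
$$

Put $k(\mu)=k_f(\mu,0)$. If $\Re e^{-TS_\mu}$ is singular, then $e^{-TS_\mu}y=iy'$ for some non-zero real vectors $y,y'$. The entire function $\varphi(\zeta)=k_f(\mu,\zeta y')$ is $O(e^{C|\zeta|^2})$. It has Gaussian decay on the real axis and, by \eqref{cov}, on the imaginary axis. So $\varphi(\sqrt z)$ is of exponential type in the upper half-plane and decays exponentially on its boundary. By Carlson's theorem \cite[\S5.8]{Ti} such a function vanishes. Hence $k(\mu)=0$.

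Finally, since $f\ne0$, there are a real $\nu$ and an integer $j\ge0$ such that $t^{-j}f^{t\nu}$ has a limit $F\ne0$ in $L^2$ as $t\to0$. Then $t^{-2j}k(t\nu)\to\langle\Pi_0F,F\rangle$. This is positive, because $\Pi_0$ is convolution with a Gaussian. So $k\not\equiv0$.
\end{proof}

\noindent{\bf The group.}
For $\mu=(r,s)$ with $s=(s_1,s_2)$, put $s^\perp=(-s_2,s_1)$. Define $M_\mu$ on $\C^5=\C^2\times\C^3$ by
$$
M_\mu(v,z_0,z_1,z_2)=\big((iz_0+z_1)s^\perp+2z_2s,\ \ s\cdot v,\ \ s^\perp\cdot v+rz_1,\ \ 2s\cdot v+rz_2\big).
$$
Let $O_\vartheta$ rotate $v$ through the real or complex angle $\vartheta$. If $s=\rho(\cos\vartheta,\sin\vartheta)$ with $\rho\ge0$, then $M_\mu=O_\vartheta M_{(r,\rho,0)}O_\vartheta^{-1}$. In the coordinates $\zeta=(-iv_2,z_0,v_1,-iz_1,z_2)$,
$$
M_{(r,\rho,0)}=D+\rho N,\qquad N=\mathbf E_{12}+\mathbf E_{23},
$$
where the $\mathbf E_{jk}$ are matrix units. Here $D$ acts as $0$ on $\zeta_2$, as $D_1=\left(\begin{smallmatrix}0&\rho\\\rho&r\end{smallmatrix}\right)$ on $(\zeta_1,\zeta_4)$, and as $\left(\begin{smallmatrix}0&2\rho\\2\rho&r\end{smallmatrix}\right)$ on $(\zeta_3,\zeta_5)$.

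Fix $K$ such that $\|M_\mu\|\le K|r|/2$ for real $\mu$ with $\rho\le|r|$, and let $\tilde M_\mu=M_\mu+KrI$. On the real Euclidean space $\g_1=\C^5\oplus\C^5=\R^{20}$, let $A$ exchange the two summands, and put
$$
S_\mu=i\tilde M_\mu\oplus i\tilde M_\mu^*,\qquad J_\mu=-\tfrac12AS_\mu,\qquad\mu\in\R^3 .
$$
The $J_\mu$ are skew-symmetric and depend linearly and injectively on $\mu$. So they define a step two group with $\dim\g_2=3$, and $S_\mu=-2AJ_\mu$.

\medskip
\noindent{\bf The constant $\Lambda$ is finite.}
We must bound $\int_0^1e^{it\tilde M_\mu}dt$ for real $\mu$. For $\rho>0$ the matrix $M_\mu$ has five distinct real eigenvalues: $0$ and the roots of $z^2-rz-\rho^2$ and $z^2-rz-4\rho^2$. By homogeneity and compactness, $e^{it\tilde M_\mu}$ is therefore uniformly bounded where $\rho\ge|r|$.

It remains to consider $0<\rho\le|r|$ with $|r|\ge1$. The Duhamel expansion of $e^{i(D+\rho N)}$ in powers of $\rho N$ has three terms. The first two are $O(1+\rho)$, and the third is
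$$
-\rho^2\iint_{t_1,t_2\ge0,\ t_1+t_2\le1}e^{it_1D}\,\mathbf E_{13}\,e^{it_2D}\,dt_1\,dt_2 .
$$
Integrating in $t_1$ and using $\|D_1^{-1}\|\le2|r|/\rho^2$, we see that it is $O(|r|)$. Thus $\|e^{i\tilde M_\mu}\|\le C|r|$. Since $\|\tilde M_\mu^{-1}\|\le C/|r|$, the integral $\int_0^1e^{it\tilde M_\mu}dt=(i\tilde M_\mu)^{-1}(e^{i\tilde M_\mu}-I)$ is bounded.

\medskip
\noindent{\bf Singular frequencies.}
Let $r,\rho$ be real and $\Im\vartheta=\eta$. The complexification of $\g_1$ contains an invariant copy of $\C^5$ on which $S_\mu$ acts as $i\tilde M_\mu$ for all complex $\mu$. So $2\Re e^{S_\mu}=e^{S_\mu}+e^{S_{\bar\mu}}$ is singular if $e^{iM_\mu}+e^{iM_{\bar\mu}}$ is. With $Y=e^{i(D+\rho N)}$ and $O=O_{2i\eta}$, this happens when
$$
\Delta(\eta):=\det(OY+YO)/\det Y=0 .
$$
The matrix $O$ is real: it acts on $(\zeta_1,\zeta_3)$ as $\left(\begin{smallmatrix}\cosh2\eta&\sinh2\eta\\\sinh2\eta&\cosh2\eta\end{smallmatrix}\right)$. Also $\bar Y=Y^{-1}$, and $Y(OY^{-1}+Y^{-1}O)Y=YO+OY$. So $\Delta$ is real. Clearly $\Delta(0)=32$.

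Now let $r>\rho^3$, $\sinh2\eta=5\rho^{-2}$ and $\rho\to\infty$. Conjugation by $\diag(\rho^2,\rho,1,\rho^2,1)$ fixes $D$, replaces $\rho N$ by $N$, and replaces $O$ by $I+5\mathbf E_{31}+o(1)$. The eigenvalues of $D$ are within $C\rho^2/r$ of $0$ or $r$, and it has eigenvectors within $C\rho/r$ of the coordinate vectors. So $e^{itD}=\diag(1,1,1,e^{itr},e^{itr})+o(1)$ for $|t|\le1$. By Duhamel's formula, the conjugated $Y$ equals $e^{iN}\diag(1,1,1,e^{ir},e^{ir})+o(1)$. Since $(e^{\pm iN})_{13}=-\frac12$, we obtain, uniformly in $r$,
$$
\Delta(\eta)\to\det\big(2I+5\mathbf E_{31}+5e^{-iN}\mathbf E_{31}e^{iN}\big)=32\big(1-\tfrac{25}{16}\big)<0 .
$$
Hence, for all large $\rho$ and all $r>\rho^3$, the function $\Delta$ has a zero $\eta(r,\rho)\in(0,3\rho^{-2})$.

Suppose that a non-zero solution satisfied \eqref{est} with $\theta(r)=\delta r$, and let $k$ be as in Lemma \ref{obst}. For large $\rho$ and $r>\rho^3$, the function
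$$
\vartheta\mapsto k\big(-T^{-1}(r,\rho\cos\vartheta,\rho\sin\vartheta)\big)
$$
is holomorphic for $|\Im\vartheta|<3\rho^{-2}$, since there the argument of $k$ has imaginary part $O(1/\rho)$. It vanishes on the line $\Im\vartheta=\eta(r,\rho)$, and therefore identically. So $k$ vanishes on an open subset of $\R^3$, and $k\equiv0$. This contradiction proves (c).

\subsection{The case when $\int_1^\infty\theta(r)r^{-2}dr<\infty$}
Let $\|B_{\mu_0}\|<\sqrt{ab}$. Take $R_\mu=I$ and a small constant $\ve$. The construction of Subsection \ref{construction} then works on a complex ball about $\mu_0$, and the family $\FF$ is uniformly bounded there.

Put $\theta_1(r)=\theta(2r)+l\log(1+r)$. This is again a weight with a convergent integral. By the classical construction of Ingham and Levinson (see \cite[Theorem 2.3(b)]{BRS}), there is a non-zero $\chi\in C_c^\infty$, supported as close to $\mu_0$ as we wish, with $|\hat\chi(u)|\le Ce^{-\theta_1(|u|)}$.

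By \cite[Theorem 1.4.2]{Ho} there are cut-off functions $\psi_n$, supported in a fixed compact part of the ball and equal to $1$ on the support of $\chi$, with $|\partial^\gamma\psi_n|\le(Cn)^{|\gamma|}$ for $|\gamma|\le n$. By Cauchy's inequality,
$$
|\widehat{\psi_nF}(v)|\le C\min\{1,(Cn/|v|)^n\},\qquad F\in\FF .
$$
For large $|u|$, let $n$ be the integer part of $c|u|$, with $c$ small. Split the convolution $(2\pi)^l\widehat{\chi F}=\hat\chi*\widehat{\psi_nF}$ at $|v|=|u|/2$. This gives
$$
|\widehat{\chi F}(u)|\le C|u|^le^{-\theta_1(|u|/2)}+Ce^{-n}\le Ce^{-\theta(|u|)},
$$
since $\theta(r)=o(r)$. With this $\chi$, formula \eqref{sol} defines the required solution. This proves (d), and with it Theorem \ref{weights}. \qed

\begin{thebibliography}{99}

\bibitem{BTD} S. Ben Sa\"id, S. Thangavelu, V. N. Dogga. Uniqueness of solutions to Schr\"odinger equations on H-type groups. J. Aust. Math. Soc. 95 (2013), 297--314.

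\bibitem{BRS} M. Bhowmik, S. K. Ray, S. Sen. Around uncertainty principles of Ingham-type on $\R^n$, $\mathbb T^n$ and two step nilpotent Lie groups. arXiv:1605.09616.

\bibitem{CGM} E. Cordero, G. Giacchi, E. Malinnikova. Hardy's uncertainty principle for Schr\"odinger equations with quadratic Hamiltonians. arXiv:2410.13818.

\bibitem{FJP} A. Fern\'andez-Bertolin, Ph. Jaming, S. P\'erez-Esteva. An uncertainty principle for solutions of the Schr\"odinger equation on H-type groups. arXiv:1810.10212.

\bibitem{Fo} G. B. Folland. Harmonic Analysis in Phase Space. Ann. of Math. Studies 122, Princeton University Press, 1989.

\bibitem{Hardy} G. H. Hardy. A theorem concerning Fourier transforms. J. London Math. Soc. 8 (1933), 227--231.

\bibitem{Ho} L. H\"ormander. The Analysis of Linear Partial Differential Operators I. Second edition, Springer, 1990.

\bibitem{JG} Ph. Jaming, S. Ghosh. Uncertainty principle for solutions of the Schr\"odinger equation on the Heisenberg group. arXiv:2502.14411.

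\bibitem{Kn} H. Knutsen. Notes on Hardy's uncertainty principle for the Wigner distribution and Schr\"odinger evolutions. arXiv:2211.01985.

\bibitem{LM} J. Ludwig, D. M\"uller. Uniqueness of solutions to Schr\"odinger equations on 2-step nilpotent Lie groups. Proc. Amer. Math. Soc. 142 (2014), 2101--2118.

\bibitem{Sj} J. Sj\"ostrand. Parametrices for pseudodifferential operators with multiple characteristics. Ark. Mat. 12 (1974), 85--130.

\bibitem{Ti} E. C. Titchmarsh. The Theory of Functions. Second edition, Oxford University Press, 1939.

\end{thebibliography}
\end{document}
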